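# State evolution for vector AMP from a single Gaussian matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rangan, Schniter and Fletcher showed that vector approximate message passing (VAMP) with a right-orthogonally invariant matrix obeys a scalar state evolution. We give a short, self-contained proof under weaker hypotheses. We first couple the Haar matrix to one Gaussian matrix $G$ with finitely many columns. The rest is a deterministic induction that alternates two asymptotic facts. The Haar matrix sends an iterate orthogonal to $G$ into the span of $G$. The Onsager-corrected denoiser sends an iterate in the span of $G$ to a vector orthogonal to $G$. No Gram matrix is inverted, no covariance between iterations is computed, and no non-degeneracy assumption is needed.

## 1. The theorem

**Notation.** For $a,b\in\mathbb R^N$ put
$$\langle a\rangle=\frac1N\sum_n a_n,\qquad \langle a,b\rangle=\frac1N a^{\mathsf T}b,\qquad \|a\|^2=\langle a,a\rangle .$$
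"Unit" and "orthonormal" refer to this inner product. In fixed dimension, $|\cdot|$ is the Euclidean norm. Scalar functions act row by row, and a prime denotes the derivative in the first argument. Limits are taken as $N\to\infty$.

For arrays $x$ with $N$ rows and a fixed number of columns, write $x\Rightarrow X$ if the empirical law of the rows converges weakly to the law of $X$ and its second moment converges to $\mathbb E|X|^2<\infty$. This is the PL(2) convergence of [1]; see Section 3.

**Model.** Fix $\gamma_w,\gamma_{w0}>0$. For each $N$ let
$$y=Ax^0+w,\qquad A=U\,\mathrm{Diag}(s)\,V^{\mathsf T}\in\mathbb R^{N\times N}.$$
Here $U$ is a deterministic orthogonal matrix, $V$ is Haar orthogonal, and $w\sim\mathcal N(0,\gamma_{w0}^{-1}I)$ is independent of $V$. No relation between different $N$ is assumed. The vectors $s,x^0$ and the initial values $r_1,\gamma_1$ are deterministic and satisfy
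$$s\Rightarrow S,\qquad \mathbb P(S\ne0)>0,\qquad (r_1,x^0)\Rightarrow(R_1,X^0),\qquad \gamma_1\to\bar\gamma_1>0 .$$

**Algorithm.** We number the half-steps $t=1,2,\dots$, so that the index $(i,k)$ of [1] is our $t=2k+i$. For odd $t$, $g_t=g_1$ is a scalar Borel denoiser applied coordinatewise. For even $t$,
$$g_t(r,\gamma)=(\gamma_wA^{\mathsf T}A+\gamma I)^{-1}(\gamma_wA^{\mathsf T}y+\gamma r).$$
VAMP is the iteration
$$
\begin{gathered}
\hat x_t=g_t(r_t,\gamma_t),\qquad \alpha_t=\tfrac1N\operatorname{tr}\partial_rg_t(r_t,\gamma_t),\qquad \eta_t=\gamma_t/\alpha_t,\\
\gamma_{t+1}=\eta_t-\gamma_t,\qquad r_{t+1}=\frac{\hat x_t-\alpha_tr_t}{1-\alpha_t}.
\end{gathered}\tag{1}
$$

**State evolution.** Let $\xi=U^{\mathsf T}w$, and let $\Xi\sim\mathcal N(0,\gamma_{w0}^{-1})$ be independent of $S$. Define the following objects.

| | $t$ odd | $t$ even |
|---|---|---|
| error $p_t$ | $r_t-x^0$ | $V^{\mathsf T}(r_t-x^0)$ |
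| data $d_t$ | $x^0$ | $(\xi,s)$ |
| limit $D_t$ | $X^0$ | $(\Xi,S)$ |
| $f_t(p,d,\gamma)$ | $g_1(d+p,\gamma)-d$ | $\dfrac{\gamma_ws\xi+\gamma p}{\gamma_ws^2+\gamma}$, where $d=(\xi,s)$ |
| $V_t$ | $V^{\mathsf T}$ | $V$ |

Let $P_1=R_1-X^0$ and $\tau_1=\mathbb EP_1^2$. For $t\ge2$, let $P_t\sim\mathcal N(0,\tau_t)$ be independent of $D_t$. With $f_t$ and $f_t'$ evaluated at $(P_t,D_t,\bar\gamma_t)$, the state evolution is
$$
\bar\alpha_t=\mathbb Ef_t',\qquad \bar\eta_t=\frac{\bar\gamma_t}{\bar\alpha_t},\qquad \bar\gamma_{t+1}=\bar\eta_t-\bar\gamma_t,\qquad 
\tau_{t+1}=\frac{\mathbb E(f_t-\bar\alpha_tP_t)^2}{(1-\bar\alpha_t)^2}.\tag{2}
$$

**Theorem 1.** *Suppose that for every odd $t$:*

1. *$\bar\alpha_t\in(0,1)$;*
2. *for some compact neighbourhood $I$ of $\bar\gamma_t$, both $g_1$ and $g_1'$ are continuous on $\mathbb R\times I$, and $g_1'$ is bounded there.*

*Then almost surely, for every $t\ge1$,*
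$$(\alpha_t,\eta_t,\gamma_t)\to(\bar\alpha_t,\bar\eta_t,\bar\gamma_t),\qquad (p_t,d_t)\Rightarrow(P_t,D_t),$$
*and for every odd $t$,*
$$(\hat x_t,r_t,x^0)\Rightarrow\big(g_1(X^0+P_t,\bar\gamma_t),\,X^0+P_t,\,X^0\big).$$

These are all the conclusions of [1, Theorem 1]. The uniform Lipschitz hypothesis of [1] implies our hypothesis 2. We do not need a bound on $S$, a Lipschitz derivative $g_1'$, or the continuity hypothesis of [1] on the error and sensitivity functions.

When $P_t$ is centered Gaussian and independent of $D_t$, integration by parts gives $\mathbb E[P_tf_t]=\tau_t\bar\alpha_t$. The last equation in (2) then takes the form printed in [1]:
$$\tau_{t+1}=\frac{\mathbb Ef_t^2-\bar\alpha_t^2\tau_t}{(1-\bar\alpha_t)^2}.$$
Here $\mathbb Ef_t^2$ and $\mathbb Ef_t'$ are the error and sensitivity functions $\mathcal E_i$ and $A_i$ of [1]. For even $t$, [1] defines them as limits of finite-$N$ quantities. By identity (5) below, those quantities are averages of bounded continuous functions of the $s_n$, and they converge to these expectations.

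**The first half-step.** The recursion printed in [1] treats $P_1$ as a centered Gaussian independent of $X^0$. This is a tacit assumption on the initialization, and that recursion can fail without it. For example, take $x^0=0$, $r_1=(1,\dots,1)$ and $g_1(r,\gamma)=r/2+(\sin r)/4$. Then $\alpha_1=\frac12+\frac14\cos1$, whereas the Gaussian formula gives $\frac12+\frac14e^{-1/2}$.

Recursion (2) uses the true law of $(P_1,X^0)$. It agrees with [1] under the tacit assumption and is also correct without it. The proof in [1] starts from $p_1=Vu_0$ with $u_0$ deterministic; Section 6 covers that start too.

## 2. Earlier proofs, and what is new

**Conditioning on the history.** The original proof [1, Appendices D–G] adapts the method of Bolthausen [2] and Bayati–Montanari [3]. At each step it conditions $V$ on all earlier iterates. It then finds the limit of their Gram matrix, inverts it, and identifies the regression coefficients and the residual variance.

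Takeuchi [4] proved a complex analogue. He also supplied an almost-sure convergence step omitted in [1], using a strong law for dependent variables. Fan [5] extended the method to a larger class of algorithms.

The inversion needs a non-degeneracy condition, or an additional argument such as the perturbation used for Gaussian matrices in [6]. Degeneracy does occur in Theorem 1. For $g_1(r,\gamma)=r/2$ one has $r_2=r_4=\dots=0$, so the Gram matrix of the errors is singular.

**Sequential exposure.** The simplest rigorous route I know uses Lu's Householder Dice [7], which reveals a Haar matrix one direction at a time. Çakmak, Yan, Fengler, Caire and Liu [8] use its Gram–Schmidt form to obtain finite-sample results for a VAMP-type algorithm, with the empirical divergence replaced by its expectation. Çakmak and Opper [9] use it for a linear iteration. They compare the iterates with a Gaussian process built from the Cholesky factor of a positive definite two-time covariance matrix.

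**Other routes.** The concise derivation in [10] relies on conjectures, which its authors propose to bridge using treatments such as [1, 4]. The combinatorial expansions in [11, 12] are more involved and also give universality, which is not addressed here.

**What is new.** The contribution is the proof. Its induction uses only two properties of the current iterate: being orthogonal to one Gaussian matrix $G$, and lying in its span. The coefficients in that span may depend on $G$ in any way, and we never show that they converge. Compactness shows that only their length matters. This removes:

- two-time covariances, together with their inverses and Cholesky factors;
- non-degeneracy conditions and perturbation arguments;
- conditional laws of large numbers inside the induction;
- any need for an auxiliary iteration with deterministic $\alpha_t$ and $\gamma_t$.

Three ingredients are borrowed. The exposure in Lemma 1 is the one-vector form of Bolthausen's conditioning, as in [7, 8]. Li and Wei [13] wrote AMP iterates for Gaussian matrices as combinations of Gaussian vectors with dependent coefficients, which they controlled by uniform concentration. The principle that zero divergence yields orthogonality underlies the work of Ma and Ping [14]. No result from these papers is assumed.

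## 3. Three standard facts

**(E1)** *Suppose $x\Rightarrow X$ and $\theta_N\to\theta$ in a compact set $I\subset\mathbb R$. If $\phi$ is jointly continuous and $|\phi(v,\vartheta)|\le K(1+|v|^2)$ for $\vartheta\in I$, then*
$$\langle\phi(x,\theta_N)\rangle\to\mathbb E\phi(X,\theta).$$

Indeed, the empirical law of $(x,\theta_N)$ converges weakly, and convergence of second moments gives uniform integrability [15, Definition 6.8].

Consequently, continuous maps of at most linear growth preserve $\Rightarrow$. Also, $\Rightarrow$ implies convergence for all pseudo-Lipschitz test functions of order two. The converse holds because that class contains $|v|^2$ and the bounded Lipschitz functions.

**(E2)** *Changing each column by a vector of norm $o(1)$ preserves $\Rightarrow$.*

To see this, test against bounded Lipschitz functions and against $|v|^2$.

**(E3)** *Suppose $x\Rightarrow X$ almost surely. For each $N$, let $G$ be an $N\times m$ matrix of independent standard Gaussians, independent of $x$. Then almost surely $(x,G)\Rightarrow(X,Z)$, where $Z\sim\mathcal N(0,I_m)$ is independent of $X$.*

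For bounded Lipschitz $\phi$, put $\bar\phi(v)=\mathbb E\phi(v,Z)$. Hoeffding's inequality given $x$, followed by Borel–Cantelli, shows that $\langle\phi(x,G)\rangle-\langle\bar\phi(x)\rangle\to0$ almost surely. Moreover, $\langle\bar\phi(x)\rangle\to\mathbb E\phi(X,Z)$. Countably many such $\phi$ determine weak convergence. Second moments converge because $\mathbb P(|\chi^2_N/N-1|>\varepsilon)$ is summable in $N$.

## 4. Two lemmas

Let $G=G(N)$ have $N$ rows and columns $G_1,\dots,G_m$, with $m$ fixed. For sequences of vectors $u,p\in\mathbb R^N$, write
$$
\begin{aligned}
u\perp G\quad&\text{if}\quad \langle u,G_j\rangle\to0\ \text{ for all } j\le m,\\
p\in\operatorname{span}_\tau G\quad&\text{if}\quad \|p-Gc\|\to0\ \text{ for some }c=c(N)\in\mathbb R^m\text{ with }|c|^2\to\tau .
\end{aligned}
$$

The first lemma concerns an arbitrary algorithm that queries a Haar matrix.

**Lemma 1.** *Let $V$ be Haar and independent of some given data. Fix $V_1,\dots,V_m\in\{V,V^{\mathsf T}\}$ in a deterministic pattern. Let each query $u_t$ be a measurable function of the data and the earlier answers $V_1u_1,\dots,V_{t-1}u_{t-1}$.*

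*After adding independent randomness to the probability space, there is an $N\times m$ standard Gaussian matrix $G$, independent of the data, such that almost surely, for all $t\le m$ and $\tau\ge0$,*
$$\|u_t\|^2\to\tau\ \text{ and }\ u_t\perp G\qquad\Longrightarrow\qquad V_tu_t\in\operatorname{span}_\tau G .$$

*Proof.* Let $N>m$. We build orthonormal families $(a_t)$ and $(b_t)$ with $a_t=Vb_t$. At each step we choose one of the two vectors, and $V$ reveals the other, which we call $e_t$.

- If $V_t=V$, obtain $b_t$ from $u_t$ by Gram–Schmidt against $b_1,\dots,b_{t-1}$. Put $e_t=a_t=Vb_t$.
- If $V_t=V^{\mathsf T}$, obtain $a_t$ from $u_t$ by Gram–Schmidt against $a_1,\dots,a_{t-1}$. Put $e_t=b_t=V^{\mathsf T}a_t$.

If $u_t$ already lies in the relevant span, apply Gram–Schmidt to the first coordinate vector that does not. In all cases, when $V_t=V$,
$$u_t=\sum_{j\le t}\beta_jb_j,\qquad V_tu_t=\sum_{j\le t}\beta_ja_j,\qquad \beta_j=\langle u_t,b_j\rangle .\tag{3}$$
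When $V_t=V^{\mathsf T}$, the same holds with $a$ and $b$ exchanged. Hence $\mathcal F_t=\sigma(\text{data},e_1,\dots,e_t)$ determines the first $t$ pairs $(a_j,b_j)$, the first $t$ answers, and the vector chosen at step $t+1$.

*Step 1: each revealed vector is uniform.* A random isometry $T:E\to F$ between Euclidean spaces of equal dimension is called uniform if its law is invariant under the orthogonal group of $F$. By the basic properties of Haar measure, this law is unique and $T^{-1}$ is also uniform.

Fix a unit vector $b\in E$. We can sample $T$ by choosing $Tb$ uniformly on the unit sphere of $F$, and then choosing a uniform isometry $b^\perp\to(Tb)^\perp$. Indeed, the resulting law is invariant.

Apply this at each step, conditionally on $\mathcal F_{t-1}$, to the unexplored part of $V$ or to its inverse. By induction, given $\mathcal F_t$, the restriction
$$V:\{b_1,\dots,b_t\}^\perp\to\{a_1,\dots,a_t\}^\perp$$
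is uniform. Also, given $\mathcal F_{t-1}$, the vector $e_t$ is uniform on the unit sphere of $L_t^\perp$. Here $L_t$ is the span of $a_1,\dots,a_{t-1}$ if $V_t=V$, and of $b_1,\dots,b_{t-1}$ otherwise.

*Step 2: the Gaussian matrix.* Let $z_1,\dots,z_m\sim\mathcal N(0,I_N)$ be independent of each other and of everything else. Let $\Pi_t$ be the orthogonal projection onto $L_t$, and put
$$G_t=\Pi_tz_t+\|z_t-\Pi_tz_t\|\,e_t .$$
Condition on $\mathcal F_{t-1}$ and $z_1,\dots,z_{t-1}$. The direction of $z_t-\Pi_tz_t$ is uniform in $L_t^\perp$, independently of its length and of $\Pi_tz_t$. We have replaced this direction by an independent copy, so $G_t$ is conditionally $\mathcal N(0,I_N)$. The conditioning determines the data and $G_1,\dots,G_{t-1}$. Thus $G$ is standard Gaussian and independent of the data.

Since $N\|\Pi_tz_t\|^2\sim\chi^2_{t-1}$ and $N\|z_t\|^2\sim\chi^2_N$, Borel–Cantelli gives, almost surely,
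$$\|G_t-e_t\|\le2\|\Pi_tz_t\|+\big|\|z_t\|-1\big|\to0\qquad(t\le m).\tag{4}$$

*Step 3: the implication.* Fix an outcome at which (4) holds. Suppose that $\|u_t\|^2\to\tau$ and $u_t\perp G$. By symmetry we may take $V_t=V$. In (3) we have $\sum_j\beta_j^2\to\tau$, and each index $j\le t$ is of one of two kinds.

- If $V_j=V^{\mathsf T}$, then $b_j=e_j$, so $\beta_j=\langle u_t,G_j\rangle+o(1)\to0$. Put $c_j=0$.
- If $V_j=V$, then $a_j=e_j$, so $\|\beta_ja_j-\beta_jG_j\|\to0$. Put $c_j=\beta_j$.

Put $c_j=0$ for $j>t$. Then $\|V_tu_t-Gc\|\to0$ and $|c|^2\to\tau$. ∎

The second lemma concerns deterministic sequences.

**Lemma 2.** *Suppose $(d,G)\Rightarrow(D,Z)$, with $Z\sim\mathcal N(0,I_m)$ independent of $D$, and let $p\in\operatorname{span}_\tau G$.*

*(a) We have $(p,d)\Rightarrow(P,D)$, with $P\sim\mathcal N(0,\tau)$ independent of $D$.*

*(b) Let $h$ be continuous and of at most linear growth, with $h'$ bounded and continuous. If $\mathbb Eh'(P,D)=0$, then $h(p,d)\perp G$.*

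*Proof.* It suffices to show that every subsequence has a further subsequence along which both conclusions hold. We may therefore assume that $c\to c_*$, with $|c_*|^2=\tau$. The columns of $G$ have bounded norm, so $\|p-Gc_*\|\to0$. By (E1) and (E2),
$$(p,d,G)\Rightarrow(c_*\cdot Z,\,D,\,Z).$$
This proves (a). By (E1) and Gaussian integration by parts given $D$,
$$\tfrac1NG^{\mathsf T}h(p,d)\to\mathbb E\big[Z\,h(c_*\cdot Z,D)\big]=c_*\,\mathbb Eh'(P,D)=0 .$$
This proves (b). ∎

## 5. Proof of Theorem 1

**Error coordinates.** For even $t$, substituting $y=Ax^0+w$ and the singular value decomposition of $A$ gives
$$g_t(r,\gamma)-x^0=Vf_t\big(V^{\mathsf T}(r-x^0),d_t,\gamma\big).\tag{5}$$
Subtracting $x^0$ from the update of $r_{t+1}$ therefore turns (1), for both parities, into
$$
\begin{gathered}
\alpha_t=\langle f_t'(p_t,d_t,\gamma_t)\rangle,\qquad \gamma_{t+1}=\Gamma_t(\gamma_t,\alpha_t),\\
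u_t=C_t(\alpha_t)\big[f_t(p_t,d_t,\gamma_t)-\alpha_tp_t\big],\qquad p_{t+1}=V_tu_t,
\end{gathered}\tag{6}
$$
where $C_t(\alpha)=1/(1-\alpha)$ and $\Gamma_t(\gamma,\alpha)=\gamma/\alpha-\gamma$.

Set these functions, and $f_t,f_t'$, to zero wherever they are undefined. The limits proved below give $\gamma_t>0$ and $0<\alpha_t<1$ for all large $N$, so this convention does not affect the result.

We use only three properties of (6).

**(P1)** The data are independent of $V$. Almost surely, $d_t\Rightarrow D_t$ and $\gamma_1\to\bar\gamma_1$.

**(P2)** $C_t$ is continuous at $\bar\alpha_t$, and $\Gamma_t$ is continuous at $(\bar\gamma_t,\bar\alpha_t)$.

**(P3)** For $\gamma$ in a compact neighbourhood of $\bar\gamma_t$, the functions $f_t,f_t'$ are jointly continuous, $f_t'$ is bounded, and $|f_t|\le K(1+|p|+|d|)$.

Here the data are $p_1,d_1,d_2,\gamma_1$. Property (P1) follows from the model and (E3), because $\xi\sim\mathcal N(0,\gamma_{w0}^{-1}I)$.

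For (P2), induction gives $\bar\gamma_t>0$ and $\bar\alpha_t\in(0,1)$ for all $t$. The latter is assumed for odd $t$. For even $t$, it follows from $\bar\alpha_t=\mathbb E[\bar\gamma_t/(\gamma_wS^2+\bar\gamma_t)]$.

Property (P3) follows from hypothesis 2 for odd $t$. For even $t$ and $\gamma>0$, we have $0<f_t'\le1$ and $|f_t|\le|p|+\frac12\sqrt{\gamma_w/\gamma}\,|\xi|$.

**Fixing an outcome.** Fix $m$, and let $G$ be given by Lemma 1 for the queries $u_1,\dots,u_m$ of (6). By (E3), almost surely
$$(p_1,d_1,G)\Rightarrow(P_1,D_1,Z),\qquad (d_2,G)\Rightarrow(D_2,Z),\tag{7}$$
where in each limit $Z$ is independent of the other variables. Fix an outcome at which (7) and the conclusion of Lemma 1 hold. The rest of the argument is deterministic.

**The induction.** Put
$$h_t(p,d)=C_t(\bar\alpha_t)\big[f_t(p,d,\bar\gamma_t)-\bar\alpha_tp\big].$$
The state evolution (2) says that $\mathbb Eh_t'(P_t,D_t)=0$ and $\mathbb Eh_t(P_t,D_t)^2=\tau_{t+1}$. We prove, for $t\le m$,
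$$\gamma_t\to\bar\gamma_t,\qquad (p_t,d_t)\Rightarrow(P_t,D_t),\qquad h_t(p_t,d_t)\perp G.\tag{$H_t$}$$

For $t=1$, the first two statements are assumptions. The third follows from (7) and (E1), since $\mathbb E[Z\,h_1(P_1,D_1)]=0$ by independence.

Assume $(H_t)$. Applying (E1) to $f_t'$ gives $\alpha_t\to\bar\alpha_t$, and hence $\gamma_{t+1}\to\bar\gamma_{t+1}$. Applying (E1) to $\big(f_t(p,d,\gamma)-f_t(p,d,\bar\gamma_t)\big)^2$ gives
$$\|f_t(p_t,d_t,\gamma_t)-f_t(p_t,d_t,\bar\gamma_t)\|\to0 .$$
With (P2), these limits show that $\|u_t-h_t(p_t,d_t)\|\to0$. Therefore
$$\|u_t\|^2\to\tau_{t+1}\qquad\text{and}\qquad u_t\perp G .$$
Lemma 1 gives $p_{t+1}\in\operatorname{span}_{\tau_{t+1}}G$. Lemma 2, with $d=d_{t+1}$ and $h=h_{t+1}$, then gives the remaining two statements of $(H_{t+1})$.

This proves the limits of $\alpha_t$, $\gamma_t$ and $(p_t,d_t)$, and hence that of $\eta_t=\gamma_t/\alpha_t$. For odd $t$ we have $r_t=x^0+p_t$ and $\hat x_t=x^0+f_t(p_t,d_t,\gamma_t)$, so the last assertion of the theorem follows from (E1) and (E2). The conclusions do not involve $G$, and intersecting the almost sure events over $m$ completes the proof. ∎

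## 6. The general recursion and the joint law

The proof in [1] passes through a more general statement [1, Theorem 4], which includes joint Gaussianity across iterations. We did not need that statement, but it follows in a few more lines.

**Theorem 2.** *Consider (6) with any Borel functions $f_t,C_t,\Gamma_t$, and with data $d_t$ depending only on the parity of $t$. Start from $p_1=Vu_0$, where $u_0$ is part of the data and $(u_0,d_2)$ converges almost surely, in the sense of $\Rightarrow$, to a fixed law.*

*Let $\tau_1=\lim\|u_0\|^2$. For all $t\ge1$, let $P_t\sim\mathcal N(0,\tau_t)$ be independent of $D_t$, and put*
$$\bar\alpha_t=\mathbb Ef_t'(P_t,D_t,\bar\gamma_t),\qquad \bar\gamma_{t+1}=\Gamma_t(\bar\gamma_t,\bar\alpha_t),\qquad \tau_{t+1}=\mathbb Eh_t(P_t,D_t)^2 .$$
*Assume (P1)–(P3). Then almost surely, for every $t$, we have $(\alpha_t,\gamma_t)\to(\bar\alpha_t,\bar\gamma_t)$ and*
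$$(d_t,p_t,p_{t-2},\dots)\Rightarrow(D_t,P_t,P_{t-2},\dots),$$
*where $(P_t,P_{t-2},\dots)$ is a centered, possibly degenerate, Gaussian vector independent of $D_t$.*

Joint convergence of $u_0$ and $d_2$ is tacit in [1]. The joint law requires it, because $\langle p_1,p_3\rangle=\langle u_0,u_2\rangle$.

*Proof.* Treat $u_0$ as an additional first query in Lemma 1. By (E3), $u_0\perp G$, so Lemmas 1 and 2 give $(H_1)$. The induction of Section 5 now applies unchanged. It gives the scalar limits, and bounded coefficient vectors $c^{(j)}$ with $\|p_j-Gc^{(j)}\|\to0$.

For the joint law, append $u_0$ to $d_2$ as an extra column and use induction on $t$. Let $i,j\le t$ have the parity of $t$. Since $G^{\mathsf T}G/N\to I$ and $V$ is orthogonal,
$$c^{(i)}\cdot c^{(j)}=\langle p_i,p_j\rangle+o(1)=\langle u_{i-1},u_{j-1}\rangle+o(1).$$
The right side has a deterministic limit. For $t=1$ this limit is $\tau_1$. For $t>1$ its existence follows from the joint law at $t-1$, together with $\|u_l-h_l(p_l,d_l)\|\to0$ for $l\ge1$.

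Along any subsequence on which all the $c^{(j)}$ converge, (E1) and (E2) give
$$(d_t,p_t,p_{t-2},\dots)\Rightarrow\big(D_t,\;c_*^{(t)}\cdot Z,\;c_*^{(t-2)}\cdot Z,\dots\big).$$
The law of this limit depends on the coefficients only through their inner products. It is therefore the same for every such subsequence, which proves the claim. ∎
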